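\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\sg}{\mathsf s}
\newcommand{\Heff}{{\sf H}^{\rm eff}}
\newcommand{\cc}{\mathrm{c.c.}}
\DeclareMathOperator{\sech}{sech}

\title[Stability of FPU traveling discrete breathers]{Stability of traveling discrete breathers in the FPU chain over exponentially long times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Fermi-Pasta-Ulam chain with an even, hardening potential, the effective dynamics of weakly localized traveling discrete breathers is justified for every carrier wave number. If the breather has amplitude of order $\eps$, an arbitrary finite-energy perturbation of relative size $\eta$, with $\ee^{-\sigma_0/\eps}\le\eta\ll1$, remains of size $\eta$, modulo phase and position, for times of order $1/(\eps^2\eta)$. During this time, which can be exponentially long, the breather moves at the group velocity up to an error $\cO(\eps\eta)$.
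\end{abstract}

\maketitle

\section{Introduction}

A discrete breather (DB) is a vibration of a nonlinear lattice which is periodic in time and localized in space. In the Fermi-Pasta-Ulam (FPU) chain, DB at rest are known to exist \cite{AKK,J,J03}. Simulations show that they can also be set into motion and then cover long distances with little change of shape; see \cite{FG} for a review and \cite{DCKV} for a numerical study of stability.

Kastner and Sepulchre \cite{KS} described this motion by the effective Hamiltonian method of \cite{MS}. For weakly localized DB, with amplitude and inverse width of order $\eps$ and carrier wave number close to $\pi$, they found an exponentially small Peierls-Nabarro barrier and a velocity close to the group velocity. Their derivation is formal. It does not tell for how long a true solution stays near the family of approximate DB, or whether it does so after a perturbation.

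The rigorous results obtained since are of two kinds. The nonlinear Schr\"odinger (NLS) approximation of wave packets has been justified for times of order $\eps^{-2}$, by Giannoulis and Mielke \cite{GM} for chains with an on-site potential and by Schneider \cite{Sch} for the FPU chain. Such estimates rest on Gronwall's inequality, which keeps an error of relative size $\eta$ small only for times of order $\eps^{-2}\log(1/\eta)$. On the other hand, for even potentials and a breather period equal to twice the inverse velocity, Iooss and James \cite{IJ} constructed exact traveling DB superposed on an exponentially small tail (see \cite{HRS} for a related model). This yields particular solutions, but not their stability.

Stability theorems are available in neighboring settings: for DB at rest in weakly coupled networks \cite{Ba,PPP}, and for supersonic FPU solitary waves \cite{FP}. The closest work is that of Bernier and Faou \cite{BF} on traveling solitons of the discrete NLS equation near the continuum limit. They reach times polynomial in the inverse mesh size, and they mention that exponentially long times are expected. Their equation has an exactly conserved action, which the FPU chain lacks.

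In this article we prove that weakly localized traveling DB of an even FPU chain are stable, and obey the effective dynamics, for times of order $\eps^{-2}/\eta$. Here $\eta$ may be exponentially small in $1/\eps$, the perturbation need not be localized or slowly modulated, and the wave number is arbitrary. To our knowledge this is the first stability result for traveling DB in the FPU chain that goes beyond the range of Gronwall's inequality.

The article is organized as follows. Section~\ref{sec:model} introduces the model and the coordinates. Section~\ref{sec:result} states the result and explains the method. In Section~\ref{sec:family} a family of approximate traveling DB is constructed and its Peierls-Nabarro potential is bounded. The linearized motion is estimated in Section~\ref{sec:linear}, and the nonlinear terms are treated in Section~\ref{sec:nonlinear}.

\section{FPU model}
\label{sec:model}

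Consider the Hamiltonian
\begin{equation}
H=\sum_{n\in\Z}\Big[\frac{p_n^2}{2}+W(x_{n+1}-x_n)\Big],\qquad W(x)=\frac{x^2}{2}+\frac{\beta}{4}x^4+\cO(x^6),
\end{equation}
where $W$ is even and analytic near $0$, and $\beta>0$. The $\beta$-FPU chain is the main example. We put $f(x)=W'(x)-x$.

It is convenient to arrange strains and momenta in one real sequence on the half-integers,
\[
z(n)=x_n-x_{n-1},\qquad z(n+\tfrac12)=-p_n .
\]
The equations of motion become
\begin{equation}\label{eq:motion}
\dot z=J\big(z+\Pi f(z)\big),\qquad Jz(y)=z(y-\tfrac12)-z(y+\tfrac12),\qquad y\in\tfrac12\Z,
\end{equation}
where $\Pi=\frac12(1+\ee^{2\pi iy})$ is the indicator function of the integers. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $\ell^2(\frac12\Z)$. Small solutions are global, because $H$ is conserved and comparable to $\|z\|^2$.

Wave numbers $q$ lie in $\R/4\pi\Z$. The Fourier multiplier $a(D)$ acts by $a(D)\ee^{iqy}=a(q)\ee^{iqy}$, and the support of the Fourier transform of a sequence is called its spectrum. The operator $J$ is skew-symmetric, and
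\[
J=-i\Omega(D),\qquad \Omega(q)=2\sin(q/2).
\]
Fix a carrier wave number $k\in(0,2\pi)$ and a small $\eps>0$, and set
\begin{equation}
c=\Omega'(k)=\cos\frac k2,\qquad \omega=\Omega(k)\Big(1+\frac{\eps^2}{8}\Big).
\end{equation}
Let $r(q)$ be the distance from $q$ to $\{k,-k\}$. The operator $Bu(y)=\frac12[u(y+\frac12)+u(y-\frac12)]-cu(y)$ has the symbol $\Omega'(q)-c$, whose modulus is comparable to $r(q)$. Perturbations are measured in the norm
\begin{equation}
\|u\|_\eps^2=\eps^{-1}\|u\|^2+\eps^{-3}\|Bu\|^2 .
\end{equation}
For a wave packet $\eps\psi(\eps y)\ee^{iky}+\cc$ this plays the role of the $H^1$ norm of $\psi$. The Cauchy-Schwarz inequality in Fourier space gives the last of the bounds
\begin{equation}\label{eq:norms}
\eps^{-1/2}\|u\|\le\|u\|_\eps\le C\eps^{-3/2}\|u\|,\qquad \|u\|_\infty\le C\eps\|u\|_\eps .
\end{equation}

\section{Effective dynamics of weakly localized discrete breathers}
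\label{sec:result}

Given a phase $\varphi$ and a position $Q$, write $\theta=ky-\varphi$ and $X=\eps(y-Q)$, and define
\begin{equation}\label{eq:b0}
b^0_{\varphi,Q}(y)=\eps\sqrt{\frac{2}{3\beta}}\,\frac{\cos\theta}{\cosh X}.
\end{equation}
For $k$ near $\pi$ this is, to leading order, the Ansatz of \cite{KS}, with $\eps$ in place of their $\kappa$ and the hardening coefficient $3\beta$ of \cite{J} in place of their $\gamma$. Its norm $\|b^0\|_\eps$ is of order one, so that $\|\cdot\|_\eps$ measures relative errors.

\begin{theorem}\label{thm:main}
For every $k\in(0,2\pi)$ there are positive constants $\eps_0,\eta_0,\tau_0,\sigma_0,C$, uniform for $k$ in compact subsets, such that for $0<\eps\le\eps_0$ there is a smooth family $b_{\varphi,Q}\in\ell^2$ with the following properties.

\textup{(a)} For all $\varphi$ and $Q$,
\[
\|b_{\varphi,Q}-b^0_{\varphi,Q}\|_\eps\le C\eps,\qquad |H(b_{\varphi,Q})-\Heff|\le\ee^{-\sigma_0/\eps},
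\]
where $\Heff=2\eps/(3\beta)+\cO(\eps^2)$ does not depend on $(\varphi,Q)$.

\textup{(b)} Let $\ee^{-\sigma_0/\eps}\le\eta\le\eta_0$, and let $z$ be any solution of \eqref{eq:motion} with $\|z(0)-b_{\varphi_0,Q_0}\|_\eps\le\eta$. Then there are $C^1$ functions $\varphi(t)$, $Q(t)$, with $|\varphi(0)-\varphi_0|+\eps|Q(0)-Q_0|\le C\eta$, such that
\begin{equation}\label{eq:main}
\|z(t)-b_{\varphi(t),Q(t)}\|_\eps\le C\eta,\qquad |\dot\varphi-\omega|\le C\eps^2\eta,\qquad |\dot Q-c|\le C\eps\eta
\end{equation}
for all $|t|\le\tau_0/(\eps^2\eta)$. In particular, for these times,
\begin{equation}\label{eq:rigid}
\|z(t)-b_{\varphi_0+\omega t,\,Q_0+ct}\|_\eps\le C\eta\,(1+\eps^2|t|).
\end{equation}
\end{theorem}

By \eqref{eq:norms}, the hypothesis of (b) holds for every perturbation whose $\ell^2$ norm is at most a constant times $\eps^{3/2}\eta$. The choice $\eta=\ee^{-\sigma_0/\eps}$ gives stability for times longer than $\ee^{\sigma_0/\eps}$. The choice $\eta=C\eps$ gives the following statement about the explicit Ansatz.

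\begin{corollary}
There is $\tau_1>0$ such that the solution with $z(0)=b^0_{\varphi_0,Q_0}$ satisfies, for $|t|\le\tau_1\eps^{-3}$,
\[
\|z(t)-b^0_{\varphi(t),Q(t)}\|_\infty\le C\eps^2,\qquad \dot Q=\cos(k/2)+\cO(\eps^2).
\]
\end{corollary}

This extends the velocity law $\dot Q\simeq\frac12\sin k+\cO(\eps)$, derived in \cite{KS} for $k\approx\pi$, to all wave numbers and improves its error term.

The growth rate in \eqref{eq:rigid} is attained, at least for $\eps\le\eta\ll1$. Indeed, by (a), the DB with parameter $(1+\eta)\eps$ is an $\cO(\eta)$ perturbation of the one with parameter $\eps$. Its frequency is larger by at least $\Omega(k)\eps^2\eta/4$, and by (b) it keeps this frequency. The two DB therefore dephase by an amount of order one in the time $1/(\eps^2\eta)$.

The obstacle to a proof is that neither the action nor the momentum of the DB is conserved, so the usual Lyapunov functional of a soliton is not available. We construct its quadratic part for wave numbers near $\pm k$ only. After a linear canonical transformation, this truncated functional changes only through waves whose group velocity differs from $c$. Such waves cross the DB in a time of order $1/\eps$ and feel a potential of order $\eps^2$, so their total effect is small. In turn, the DB feeds them at an exponentially small rate.

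Several ingredients are classical: Weinstein's coercivity estimate \cite{W85,W86}, Kato's smoothing argument \cite{Ka}, exponential weights in the manner of Combes and Thomas \cite{CT} (used here in Fourier space), and normal forms as in \cite{Sh}. Band-limited approximate solitons combined with modulation equations are used in \cite{BF}.

In what follows, constants depend only on $W$ and on a lower bound for $\sin(k/2)$, and $\eps$ is sufficiently small. The letter $\cE$ stands for any quantity of size at most $C\ee^{-\sigma/\eps}$ with some $\sigma>0$, so it absorbs powers of $1/\eps$. We fix a smooth even function $\chi$ with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$.

\section{Approximate traveling discrete breathers}
\label{sec:family}

\subsection{Harmonics and symbols}

For $g=(m,l,\xi)\in\Z\times\Z_2\times\R$ let
\[
q_g=mk+2\pi l+\xi,\qquad \omega_g=m\omega+c\xi,\qquad E_g=\ee^{i(q_gy-m\varphi-\xi Q)} .
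\]
We call $(m,l)$ the \emph{harmonic} of $g$. It is even or odd according to $m$, and $(\pm1,0)$ are the \emph{principal} harmonics. We use operators depending on $(\varphi,Q)$ of the form
\[
A=\int E_g\,A(g,D)\,dg,
\]
where $\int dg$ includes the sums over $m$ and $l$. For $0\le a\le\frac32$ their symbols are measured by
\[
|A|_a=\sum_{i+j\le4}\int\ee^{a(|m|+|\xi|/\eps)}\sup_q\big|(\eps\partial_\xi)^i(\eps\partial_q)^jA(g,q)\big|\,dg .
\]
If the symbol does not depend on $q$, then $A$ is multiplication by a sequence, which we call a \emph{profile} and also denote by $A$. For operators and profiles, $\cE$ refers to the norm $|\cdot|_0$. Put
\[
\cD=\omega\partial_\varphi+c\,\partial_Q,\qquad \partial_1=\partial_\varphi,\qquad \partial_2=\eps^{-1}\partial_Q,\qquad \rho=(1+X^2)^{-1}.
\]
The following rules will be used throughout.

\begin{enumerate}
\item Products and adjoints have the symbols
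\begin{align*}
(AA')(g,q)&=\int A(g-g',q+q_{g'})A'(g',q)\,dg',\\
A^*(g,q)&=\overline{A(-g,q+q_g)},
\end{align*}
and $A$ is real if $A(-g,-q)=\overline{A(g,q)}$. Hence $|AA'|_a\le C|A|_a|A'|_a$ and $|A^*|_a\le C|A|_a$. The operator $A$ maps a profile $A'$ to the profile with symbol $(AA')(g,0)$.

\item Multiplication by $\Pi$ is bounded for $|\cdot|_a$. So is multiplication of the symbol by a function whose derivatives $(\eps\partial_\xi)^i(\eps\partial_q)^j$, $i+j\le4$, are bounded. This includes composition with a fixed smooth Fourier multiplier.

\item The operators $XA$ and $AX$ have the symbols $i\eps\partial_\xi A$ and $i\eps(\partial_\xi-\partial_q)A$. Therefore
\begin{equation}\label{eq:local}
\|\rho^{-1}A\rho^{-1}\|_{\rm op}\le C|A|_0 .
\end{equation}
A profile satisfies $\|A\|_\infty\le C|A|_0$, $\|A\|\le C\eps^{-1/2}|A|_0$ and $\|A\|_\eps\le C\eps^{-2}|A|_0$. If it has only principal harmonics, then $\|A\|_\eps\le C\eps^{-1}|A|_1$, because the symbol of $B$ at $q_g$ is $\cO(|\xi|)$.

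\item The derivatives $\cD,\partial_1,\partial_2$ multiply the symbol by $-i\omega_g$, $-im$, $-i\xi/\eps$. They are bounded from $|\cdot|_a$ to $|\cdot|_{a'}$ for $a'<a$. If the symbol vanishes for $|\xi|\le\delta$, then $|A|_{a'}\le\ee^{-(a-a')\delta/\eps}|A|_a$.
\end{enumerate}

Odd harmonics other than the principal ones are not resonant. Indeed, $|\sin(mk/2)|<|m|\sin(k/2)$ for $|m|\ge2$, and $\Omega(k+2\pi)=-\Omega(k)$. So there is $d_0\in(0,1]$ with
\begin{equation}\label{eq:nonres0}
|m\Omega(k)-\Omega(mk+2\pi l)|\ge4d_0|m|\qquad\text{for $m$ odd, }(m,l)\ne(\pm1,0).
\end{equation}
Choose $\delta_0>0$ with $\delta_0\le\min(d_0/4,\Omega(k)/2)$ and with $8\delta_0$ smaller than the distance between $k$ and $-k$. For the same harmonics we obtain
\begin{equation}\label{eq:nonres}
|\omega_g-\Omega(q_g)|\ge2d_0|m|\qquad\text{if }|\xi|\le2\delta_0 .
\end{equation}
For the principal harmonics, $|\Omega''|\le\frac12$ gives
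\begin{equation}\label{eq:res}
|\omega_g-\Omega(q_g)|\le\tfrac14(\eps^2+\xi^2).
\end{equation}
Let $\Gamma$ be a real even function, smooth uniformly in $\eps$, with
\[
\Gamma(\pm k+\xi)=\frac{\pm\omega+c\xi}{\Omega(\pm k+\xi)}\qquad\text{for }|\xi|\le2\delta_0 .
\]
Since $\Omega''=-\Omega/4$, Taylor's formula yields
\begin{equation}\label{eq:Gamma}
\Gamma(k+\xi)-1=\tfrac18\big[\eps^2\gamma_1(\xi)+\xi^2\gamma_2(\xi)\big],
\end{equation}
where $\gamma_1,\gamma_2$ are smooth, independent of $\eps$, and equal to $1$ at $\xi=0$. Decreasing $\delta_0$, we may assume $\frac12\le\gamma_j\le2$ for $|\xi|\le2\delta_0$.

\subsection{Construction of the family}

Write $\sg=\sech X$, and let
\[
L_+=-\partial_X^2+1-6\sg^2,\qquad L_-=-\partial_X^2+1-2\sg^2 .
\]
Their kernels in $L^2(\R)$ are spanned by $\sg'$ and $\sg$, respectively.

\begin{proposition}\label{prop:profile}
There is a real profile $b=b^0+b'+b''$ with odd harmonics such that $b'$ has only principal harmonics, $|b'|_{3/2}\le C\eps^2$ and $|b''|_{3/2}\le C\eps^3$. Its residual $R=\cD b-J(b+\Pi f(b))$ satisfies $|R|_1\le\cE$.
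\end{proposition}

\begin{proof}
We solve the truncated equation
\begin{equation}\label{eq:trunc}
b(g)=\chi(\xi/\delta_0)\,\frac{\Omega(q_g)}{\omega_g-\Omega(q_g)}\,[\Pi f(b)](g)
\end{equation}
among profiles with odd harmonics whose symbol is real and even in $g$. The right-hand side preserves this class because $f$ is odd. Write
\[
b=\frac{\eps}{\sqrt{6\beta}}\big(\psi(X)\ee^{i\theta}+\cc\big)+b'',\qquad \psi(X)=\int\ee^{i\nu X}\hat\psi(\nu)\,d\nu,
\]
where $b''$ has no principal harmonic. The function $\hat\psi$ lies in the space $\mathcal Y$ of real functions with norm $\sum_{i\le4}\int\ee^{3|\nu|/2}|\partial^i\hat\psi|\,d\nu$.

By \eqref{eq:nonres}, for $\hat\psi$ in a bounded set, the non-principal part of \eqref{eq:trunc} is a contraction for $b''$. Its solution and its derivative with respect to $\hat\psi$ are $\cO(\eps^3)$ in $|\cdot|_{3/2}$. By \eqref{eq:Gamma}, the principal part then reads
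\[
\hat\psi=M_\eps(\nu)\Big[\widehat{2|\psi|^2\psi}+\cO(\eps^2)\Big],\qquad M_\eps(\nu)=\frac{\chi(\eps\nu/\delta_0)}{\gamma_1(\eps\nu)+\nu^2\gamma_2(\eps\nu)},
\]
with a remainder that is small in the $C^1$ sense on bounded subsets of $\mathcal Y$. The difference $M_\eps-(1+\nu^2)^{-1}$ and its first four derivatives are uniformly $\cO(\eps)$. Our equation is thus an $\cO(\eps)$ perturbation of $\psi=(1-\partial_X^2)^{-1}(2|\psi|^2\psi)$.

This limit equation has the solution $\sg$, whose transform $\frac12\sech(\pi\nu/2)$ lies in $\mathcal Y$ because $3<\pi$. The linearization at $\sg$ is the identity minus a compact operator, since convolution with $\widehat{\sg^2}$ gains a derivative and $(1+\nu^2)^{-1}$ gains decay. An element $\psi_1+i\psi_2$ of its kernel satisfies $L_+\psi_1=L_-\psi_2=0$. As its transform is real, $\psi_1$ is even and $\psi_2$ is odd, so both vanish. The implicit function theorem gives $\hat\psi=\hat\sg+\cO(\eps)$ in $\mathcal Y$.

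Finally, $R(g)=i(1-\chi(\xi/\delta_0))\Omega(q_g)[\Pi f(b)](g)$, and rule 4 applies.
\end{proof}

Rules 3 and 4 show that $\|b-b^0\|_\eps\le C\eps$, and that the same bound holds after applying any fixed product of $\partial_1$ and $\partial_2$. Differentiating the definition of $R$ gives
\begin{equation}\label{eq:tangent}
\cD\partial_jb=J(1+V)\partial_jb+\partial_jR,\qquad V=\Pi f'(b).
\end{equation}
The profile $V$ has even harmonics and $|V|_{3/2}\le C\eps^2$.

\subsection{Peierls-Nabarro potential}

We now show that
\begin{equation}\label{eq:PN}
H(b_{\varphi,Q})=\Heff+\cE
\end{equation}
with a constant $\Heff$. The energy density $U=\frac12b^2+\Pi(W(b)-\frac12b^2)$ is a profile, and Poisson summation gives
\[
H(b)=4\pi\sum_{g:\,q_g=0}U(g)\,\ee^{-im\varphi-i\xi Q}.
\]
Different terms have different $(m,\xi)$. The Sobolev inequality on intervals of length $\eps$ gives $\sum_{q_g=0}\ee^{a|\xi|/\eps}|U(g)|\le C\eps^{-1}|U|_a$, and likewise for any other profile. Hence the terms with $|\xi|>\delta_0$ contribute $\cE$.

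Since $J$ is skew, $\cD H(b)$ is the lattice sum of the profile $(b+\Pi f(b))R$, which is $\cE$. Comparing coefficients, we find $\sum_{q_g=0}|\omega_gU(g)|\le\cE$. For $m\ne0$ and $|\xi|\le\delta_0$ we have $|\omega_g|\ge\Omega(k)/2$, so these terms contribute $\cE$ as well. Only $g=0$ remains, which proves \eqref{eq:PN}. Since $H(b)=\frac12\|b^0\|^2+\cO(\eps^2)=2\eps/(3\beta)+\cO(\eps^2)$, part (a) of Theorem~\ref{thm:main} follows.

\section{Linearized motion}
\label{sec:linear}

In this section $\delta\le\delta_0/10$ is a further small constant, independent of $\eps$. It will be fixed in the proof of Proposition~\ref{prop:linear}.

\subsection{Change of coordinates}

The term $E_g$ scatters the wave number $q$ to $q+q_g$, with the frequency mismatch
\[
d(g,q)=\Omega(q+q_g)-\Omega(q)-\omega_g .
\]
All terms with a large mismatch can be removed at once.

\begin{proposition}\label{prop:nf}
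There are a real invertible operator $T$ and real symmetric operators $Y,Z$, all with even harmonics, such that
\begin{equation}\label{eq:nf}
T^{-1}\big(J(1+V)T-\cD T\big)=J(1+Z)+\cE,
\end{equation}
where $Z(g,q)=\chi(\xi/\delta)\,\chi(d/d_0)\,Y(g,q)$ and
\[
|T^{\pm1}-1|_{3/2}+|Z|_{3/2}\le C\eps^2,\qquad |Y-V|_{3/2}\le C\eps^4 .
\]
\end{proposition}

\begin{proof}
Let $S$ be real and symmetric, and put $T_\tau=\exp(\tau JS)$ and $T=T_1$. Then $T_\tau JT_\tau^*=J$ and $T^{-1}\cD T=\int_0^1T_\tau^{-1}J(\cD S)T_\tau\,d\tau$. The left-hand side of \eqref{eq:nf} therefore equals
\[
J\Big(T^*(1+V)T-\int_0^1T_\tau^*(\cD S)T_\tau\,d\tau\Big)=J\big(1+V+[J,S]-\cD S+\mathcal N\big),
\]
where $\mathcal N$ is real, symmetric, and a convergent series of terms at least quadratic in $(V,S,\cD S)$. The symbol of $[J,S]-\cD S$ is $-i\,d(g,q)S(g,q)$.

Given a real symmetric $Y$ with even harmonics, define
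\[
S(g,q)=\frac{1-\chi(d/d_0)}{i\,d}\,Y(g,q).
\]
This $S$ is real and symmetric, because $d(-g,-q)=d(-g,q+q_g)=-d(g,q)$. The derivatives of $d$ and of $\omega_g+d$ are bounded, and $|\omega_g+d|\le4$. Rule 2 thus gives $|S|_{3/2}+|\cD S|_{3/2}\le C|Y|_{3/2}$. Consequently $Y\mapsto V+\mathcal N$ is a contraction on a ball of radius $C\eps^2$, and its fixed point satisfies $|Y-V|_{3/2}\le C\eps^4$. For this $Y$ the symbol of $V+[J,S]-\cD S+\mathcal N$ is $\chi(d/d_0)Y$. Inserting the factor $\chi(\xi/\delta)$ changes it by $\cE$.
\end{proof}

Near $\pm k$, the remaining operator obeys a selection rule.

\begin{lemma}\label{lem:select}
Suppose that $Z(g,q)\ne0$ and $\min\{r(q),r(q+q_g)\}\le\delta_0$. Then there are $n,n'\in\{\pm1\}$ and $|\xi'|\le\delta_0+\delta$ such that
\begin{equation}\label{eq:select}
(m,l)=(n'-n,0),\qquad q=nk+\xi',\qquad q+q_g=n'k+\xi'+\xi .
\end{equation}
In particular $|r(q+q_g)-r(q)|\le|\xi|\le\delta$. Conversely, \eqref{eq:select} with $|\xi'|\le\delta_0$ and $|\xi|\le\delta$ implies $\chi(d/d_0)=1$.
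\end{lemma}

\begin{proof}
Since $Z$ is symmetric, we may assume $q=nk+\xi'$ with $|\xi'|\le\delta_0$. For $g'=(m+n,l,\xi+\xi')$ we have
\[
d=\big[\Omega(q_{g'})-\omega_{g'}\big]+\big[n\omega+c\xi'-\Omega(nk+\xi')\big].
\]
The harmonic of $g'$ is odd. If it is not principal, \eqref{eq:nonres} and \eqref{eq:res} give $|d|>d_0$, so that $Z(g,q)=0$. If it is principal, \eqref{eq:res} gives $|d|\le d_0/2$.
\end{proof}

The symbol of $J\Gamma(D)$ at $nk+\xi'$ is $-i(n\omega+c\xi')$. The lemma therefore implies the exact identity
\begin{equation}\label{eq:commute}
[J\Gamma,Z]\,v=(\cD Z)\,v\qquad\text{if the spectrum of $v$ lies in }\{r\le\delta_0\}.
\end{equation}
This identity replaces the missing phase and translation invariance. The associated quadratic form is that of the symmetric operator
\[
G=\Gamma(D)-1-Z .
\]

\subsection{Phase and translation modes}

Define the inner and outer Fourier cutoffs
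\[
\chi_{\rm i}=\chi\big(r(q)/8\delta\big),\qquad \chi_{\rm o}=1-\chi\big(r(q)/\delta\big),
\]
and the profiles $\zeta_j=T^{-1}\partial_jb$ for $j=1,2$.

\begin{lemma}\label{lem:modes}
We have $\|\chi_{\rm o}\zeta_j\|+\|G\chi_{\rm i}\zeta_j\|\le\cE$.
\end{lemma}

\begin{proof}
The profile $\zeta=\zeta_j$ has odd harmonics and $|\zeta|_1\le C\eps$. By \eqref{eq:tangent} and \eqref{eq:nf},
\begin{equation}\label{eq:zeta}
\big(\omega_g-\Omega(q_g)\big)\zeta(g)=\Omega(q_g)(Z\zeta)(g)+\cE .
\end{equation}
Split $\chi(2\xi/\delta)\zeta(g)$ into its principal part $\zeta'$ and the rest $\zeta''$. By rule 4, $\zeta=\zeta'+\zeta''+\cE$. By Lemma~\ref{lem:select}, $Z\zeta'$ has only principal harmonics. The non-principal part of \eqref{eq:zeta} and the bound \eqref{eq:nonres} then give $|\zeta''|_0\le C\eps^2|\zeta''|_0+\cE$. Hence $\zeta=\zeta'+\cE$.

The spectrum of $\zeta'$ lies in $\{r\le\delta/2\}$, so $\chi_{\rm o}\zeta'=0$ and $\chi_{\rm i}\zeta'=\zeta'$. The symbol of $G\zeta'$ is principal and supported in $|\xi|\le3\delta/2$. Multiplying the principal part of \eqref{eq:zeta} by $\chi(\xi/4\delta)/\Omega(q_g)$, we obtain $G\zeta'=\cE$.
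\end{proof}

\subsection{Estimate of the linear flow}

Let $(\varphi(t),Q(t))$ be a $C^1$ path, along which all operators and profiles are now evaluated. Put
\[
\mu=(\mu_1,\mu_2)=\big(\dot\varphi-\omega,\ \eps(\dot Q-c)\big),
\]
so that their time derivative is given by $\cD+\mu_1\partial_1+\mu_2\partial_2$.

\begin{proposition}\label{prop:linear}
Suppose that on $[0,t]$ we have $|\mu|\le\eps^2$ and that the real sequence $v$ solves
\begin{equation}\label{eq:v}
\dot v=J(1+Z)v-\mu_1\zeta_1-\mu_2\zeta_2+F .
\end{equation}
Then $\sup_{[0,t]}\|v\|_\eps\le C(\Lambda+\Theta)$, with $C$ independent of $t$ and $\eps$, where
\begin{align*}
\Lambda&=\|v(0)\|_\eps+\int_0^t\Big(\|F\|_\eps+(|\mu|+\cE)\|v\|_\eps+\cE|\mu|\Big)dt',\\
\Theta&=\eps^{-1}\sup_{[0,t]}\big(|\langle v,b^0\rangle|+|\langle v,\partial_1b^0\rangle|+|\langle v,\partial_2b^0\rangle|\big).
\end{align*}
\end{proposition}

\begin{proof}
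Write $M=\sup_{[0,t]}\|v\|_\eps$.

\emph{Step 1: outer wave numbers.} Define the Fourier multiplier
\[
w(q)=\exp\Big(-\frac{\delta}{\eps\|\chi'\|_\infty}\,\chi\big(r(q)/2\delta\big)\Big).
\]
It equals $1$ for $r\ge2\delta$ and is exponentially small for $r\le\delta$. By Lemma~\ref{lem:select}, $w(q+q_g)/w(q)\le\ee^{|\xi|/\eps}$ on the support of the symbol of $Z$. The scaled derivatives of this quotient obey the same bound up to a constant. Hence $Z_w=wZw^{-1}$ satisfies $|Z_w|_0\le C|Z|_1\le C\eps^2$.

Put $v_{\rm o}=\chi_{\rm o}wv$. It has the same Fourier transform as $v$ on $\{r\ge2\delta\}$, and $\|wv-v_{\rm o}\|\le\cE\|v\|$. Using Lemma~\ref{lem:modes} and $\|\chi_{\rm o}F\|\le C\|BF\|$, we find
\begin{equation}\label{eq:vo}
\dot v_{\rm o}=Jv_{\rm o}+\chi_{\rm o}JZ_wv_{\rm o}+F_{\rm o},\qquad \|v_{\rm o}(0)\|+\int_0^t\|F_{\rm o}\|\,dt'\le C\eps^{3/2}\Lambda .
\end{equation}

Let $\tilde\chi$ be a fixed smooth multiplier vanishing near $\pm k$. We claim that, with $\tau=t_1-t_2$,
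\begin{equation}\label{eq:decay}
\|\rho(t_1)\,\ee^{\tau J}\tilde\chi\,\rho(t_2)\|_{\rm op}\le C(1+\eps|\tau|)^{-2}.
\end{equation}
We may assume $|\tau|\ge1$. On the support of $\tilde\chi$ we have $|\Omega'-c|\ge4c_1$ for some $c_1>0$, while $|\dot Q-c|\le\eps\le c_1$. The kernel of $\ee^{\tau J}\tilde\chi$ is
\[
\frac1{4\pi}\int\ee^{iq(y_1-y_2)-i\tau\Omega(q)}\tilde\chi(q)\,dq .
\]
If $|y_j-Q(t_j)|\le c_1|\tau|$ for both $j=1,2$, then $|y_1-y_2-c\tau|\le3c_1|\tau|$, and three integrations by parts bound the kernel by $C|\tau|^{-3}$. This block has $\cO(|\tau|)$ rows and columns, so its norm is $\cO(|\tau|^{-2})$. In the other blocks, one of the factors $\rho$ is at most $C(1+\eps|\tau|)^{-2}$. This proves \eqref{eq:decay}.

The right-hand side of \eqref{eq:decay} has integral $C/\eps$. Consider the map $u\mapsto\rho(t')\ee^{t'J}\tilde\chi u$ from $\ell^2$ to $L^2([0,t];\ell^2)$. Its product with its adjoint has the kernel in \eqref{eq:decay}, with $\tilde\chi^2$ in place of $\tilde\chi$. By Young's inequality the map has norm at most $C\eps^{-1/2}$.

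Now choose $\tilde\chi=1$ on the support of $\chi_{\rm o}$, and apply Duhamel's formula to \eqref{eq:vo}. The terms containing $v_{\rm o}(0)$ and $F_{\rm o}$ are bounded by the estimate just proved and Minkowski's inequality. The term containing $Z_w$ is bounded by \eqref{eq:decay}, \eqref{eq:local} and Young's inequality. This gives
\[
\|\rho v_{\rm o}\|_{L^2([0,t];\ell^2)}\le C\eps\Lambda+C\eps^{-1}\eps^2\,\|\rho v_{\rm o}\|_{L^2([0,t];\ell^2)},
\]
and the last term can be absorbed. Moreover, \eqref{eq:vo} and \eqref{eq:local} give $\frac{d}{dt}\|v_{\rm o}\|^2\le C\eps^2\|\rho v_{\rm o}\|^2+2\|v_{\rm o}\|\|F_{\rm o}\|$. We conclude that
\begin{equation}\label{eq:outer}
\int_0^t\|\rho v_{\rm o}\|^2dt'\le C\eps^2\Lambda^2,\qquad \sup_{[0,t]}\|v_{\rm o}\|\le C\eps^{3/2}\Lambda .
\end{equation}

\emph{Step 2: the Lyapunov functional.} Put $v_{\rm i}=\chi_{\rm i}v$ and $\cF=\langle Gv_{\rm i},v_{\rm i}\rangle$. By Lemma~\ref{lem:select}, the commutator $[\chi_{\rm i},Z]$ only connects wave numbers with $3\delta\le r\le9\delta$. Thus $[\chi_{\rm i},Z]v=[\chi_{\rm i},Z]v_{\rm o}$, and
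\[
\dot v_{\rm i}=J\Gamma v_{\rm i}-JGv_{\rm i}+J[\chi_{\rm i},Z]v_{\rm o}+\chi_{\rm i}(F-\mu_1\zeta_1-\mu_2\zeta_2).
\]
We have $\langle Gv_{\rm i},JGv_{\rm i}\rangle=0$. By \eqref{eq:commute},
\[
2\langle Gv_{\rm i},J\Gamma v_{\rm i}\rangle=\langle[J\Gamma,Z]v_{\rm i},v_{\rm i}\rangle=\langle(\cD Z)v_{\rm i},v_{\rm i}\rangle,
\]
which cancels the contribution of $\cD G=-\cD Z$ to $\dot\cF$. What remains is
\begin{align*}
\dot\cF={}&2\langle v,\chi_{\rm i}GJ[\chi_{\rm i},Z]v_{\rm o}\rangle+2\langle Gv_{\rm i},\chi_{\rm i}F\rangle\\
&-\sum_{j=1,2}\mu_j\Big(2\langle v_{\rm i},G\chi_{\rm i}\zeta_j\rangle+\langle(\partial_jZ)v_{\rm i},v_{\rm i}\rangle\Big).
\end{align*}
In the first term, the second factor has spectrum in $\{r\ge2\delta\}$, so $v$ can be replaced by $v_{\rm o}$. By \eqref{eq:local}, this term is at most $C\eps^2\|\rho v_{\rm o}\|^2$. By \eqref{eq:Gamma}, the second term is at most $C\eps^3\|v\|_\eps\|F\|_\eps$. By Lemma~\ref{lem:modes}, the sum is at most $|\mu|(\cE\|v\|_\eps+C\eps^3\|v\|_\eps^2)$. Also $|\cF(0)|\le C\eps^3\|v(0)\|_\eps^2$. Integrating and using \eqref{eq:outer}, we obtain
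\begin{equation}\label{eq:F}
\sup_{[0,t]}\,\eps^{-3}\cF\le C\Lambda^2+C\Lambda M .
\end{equation}

\emph{Step 3: coercivity.} Write $v_{\rm i}=\eps(\psi(X)\ee^{i\theta}+\cc)$, where $\psi=\psi_1+i\psi_2$ has spectrum in $|\nu|\le8\delta/\eps$. For functions $\psi,\tilde\psi$ with spectra in $|\nu|\le2\delta_0/\eps$, Poisson summation gives
\[
\sum_y\bar\psi\tilde\psi=\frac2\eps\int\bar\psi\tilde\psi\,dX,\qquad \sum_y\psi\tilde\psi\,\ee^{2i\theta}=0 .
\]
Therefore $\|v_{\rm i}\|_\eps$ is comparable to $\|\psi\|_{H^1}$, and \eqref{eq:Gamma} yields
\[
\langle(\Gamma-1)v_{\rm i},v_{\rm i}\rangle=\tfrac12\eps^3\big(1+\cO(\delta)\big)\|\psi\|_{H^1}^2,
\]
where the constant in $\cO(\delta)$ does not depend on $\delta$.

By Propositions~\ref{prop:profile} and~\ref{prop:nf}, $Y=3\beta\Pi(b^0)^2+\cO(\eps^3)$. The part of $3\beta\Pi(b^0)^2$ with $l=0$ is $\frac14\eps^2\sg^2(2+\ee^{2i\theta}+\ee^{-2i\theta})$. Lemma~\ref{lem:select} specifies which of these terms act on $v_{\rm i}$, and the cutoff $\chi(\xi/\delta)$ changes $\sg^2$ by $\cE$. We find
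\[
\langle Zv_{\rm i},v_{\rm i}\rangle=\tfrac12\eps^3\Big(\int\sg^2\,(6\psi_1^2+2\psi_2^2)\,dX+\cO(\eps)\|\psi\|_{L^2}^2\Big).
\]
Altogether,
\[
2\eps^{-3}\cF=\int(\psi_1L_+\psi_1+\psi_2L_-\psi_2)\,dX+\big(\cO(\delta)+\cO(\eps)\big)\|\psi\|_{H^1}^2 .
\]
We use Weinstein's estimate \cite{W85,W86} in the following form. There is a constant $C_*$ such that, for all real $\psi_1,\psi_2\in H^1(\R)$,
\begin{align*}
C_*^{-1}\|\psi\|_{H^1}^2\le{}&\int(\psi_1L_+\psi_1+\psi_2L_-\psi_2)\,dX\\
&+C_*\Big[\Big(\int\psi_1\sg\Big)^2+\Big(\int\psi_2\sg\Big)^2+\Big(\int\psi_1\sg'\Big)^2\Big].
\end{align*}
Up to fixed factors and errors $\cE\|v\|_\eps$, the last three integrals are the scalar products of $\eps^{-1}v$ with $b^0$, $\partial_1b^0$ and $\partial_2b^0$. We now fix $\delta$ so that the term $\cO(\delta)$ is at most $1/(4C_*)$ in modulus. Then, for small $\eps$,
\[
\|v_{\rm i}\|_\eps^2\le C(\eps^{-3}\cF+\Theta^2)+\cE M^2 .
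\]
Finally, $\|v-v_{\rm i}\|_\eps\le C\eps^{-3/2}\|v_{\rm o}\|$. Together with \eqref{eq:outer} and \eqref{eq:F}, this gives $M^2\le C(\Lambda^2+\Lambda M+\Theta^2)$, which is the assertion.
\end{proof}

\section{Nonlinear stability}
\label{sec:nonlinear}

In this section we prove part (b) of Theorem~\ref{thm:main} for $t\ge0$; negative times are treated in the same way. Only finitely many quantities $\cE$ occur in the argument. We choose $\sigma_0$ so small that all of them are at most $\eps^2\eta^2$ when $\eta\ge\ee^{-\sigma_0/\eps}$.

\subsection{Collective coordinates}

Write $z=b_{\varphi,Q}+u$ and impose
\begin{equation}\label{eq:orth}
\langle u,\partial_1b\rangle=\langle u,\partial_2b\rangle=0 .
\end{equation}
The matrix $\eps^{-1}\langle\partial_ib,\partial_jb\rangle$ equals $\frac{4}{3\beta}\,{\rm diag}(1,\frac13)+\cO(\eps)$. By the implicit function theorem in the variables $(\varphi,\eps Q)$, condition \eqref{eq:orth} can be met at $t=0$ with
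\[
|\varphi(0)-\varphi_0|+\eps|Q(0)-Q_0|+\|u(0)\|_\eps\le C_0\eta .
\]
The perturbation obeys
\begin{equation}\label{eq:u}
\dot u=J(1+V)u+J\Pi N-R-\mu_1\partial_1b-\mu_2\partial_2b,
\end{equation}
where $N=f(b+u)-f(b)-f'(b)u$. By \eqref{eq:tangent} and the skew-symmetry of $J$, condition \eqref{eq:orth} is preserved if, for $j=1,2$,
\begin{multline}\label{eq:mod}
\sum_i\big(\langle\partial_ib,\partial_jb\rangle-\langle u,\partial_i\partial_jb\rangle\big)\mu_i\\
=\langle JVu+J\Pi N-R,\partial_jb\rangle+\langle u,JV\partial_jb+\partial_jR\rangle .
\end{multline}
This system of differential equations defines $\varphi(t)$ and $Q(t)$ as long as $\|u\|_\eps$ stays below a small constant.

Let $K\ge\max(1,2C_0)$ be a constant to be chosen, and put $\bar\eta=K\eta$. We take $\eta_0$ so small that $\bar\eta$ is small, and we work on a time interval $[0,t]$ on which $\|u\|_\eps\le\bar\eta$. The constants $C$ below do not depend on $K$. From \eqref{eq:norms} we get $\|N\|\le C\eps^{5/2}\bar\eta^2$, and then \eqref{eq:mod} gives
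\begin{equation}\label{eq:mu}
|\mu|\le C\eps^2\bar\eta\le\eps^2 .
\end{equation}

The third scalar product in $\Theta$ is controlled by the energy. By conservation of $H$ and \eqref{eq:PN}, $H(z)=\Heff+\cO(\eps\eta)$. On the other hand, $H(z)=H(b)+\langle b+\Pi f(b),u\rangle+\cO(\|u\|^2)$. Using \eqref{eq:PN} once more, together with \eqref{eq:orth} and Proposition~\ref{prop:profile}, we obtain
\begin{equation}\label{eq:constraints}
\eps^{-1}\big(|\langle u,b^0\rangle|+|\langle u,\partial_1b^0\rangle|+|\langle u,\partial_2b^0\rangle|\big)\le C(\eta+\eps\bar\eta+\bar\eta^2).
\end{equation}

\subsection{Removal of the nonresonant terms}

The bound on $N$ only gives $\|N\|_\eps\le C\eps\bar\eta^2$, which is too weak by a factor $\eps$. The loss comes from non-principal harmonics, which can be eliminated.

\begin{lemma}\label{lem:h}
There is a real $C^1$ curve $h$ in $\ell^2$ with $\|h\|\le C\eps^{5/2}\bar\eta^2$ and
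\[
\|J\Pi N-(\dot h-Jh)\|_\eps\le C\eps^2\bar\eta^2 .
\]
\end{lemma}

\begin{proof}
Call a time-dependent complex sequence $\phi$ a packet of type $(m,l)$ and size $\lambda$ if
\begin{multline*}
\eps^{1/2}\|\phi\|_\infty+\eps\|\phi\|+\big\|\phi(\cdot+\tfrac12)-\ee^{i(mk+2\pi l)/2}\phi\big\|\\
+\|\dot\phi+im\Omega(k)\phi\|\le C\eps^{3/2}\lambda .
\end{multline*}
By the product rule, the product of packets of sizes $\lambda$ and $\lambda'$ is a packet of size $\eps\lambda\lambda'$, and the types add. Conjugation reverses the type, and multiplication by $\ee^{2\pi iy}$ changes $l$.

The sequence $\phi_0=\eps(6\beta)^{-1/2}\sg\,\ee^{i\theta}$ is a packet of type $(1,0)$ and size $1$. By \eqref{eq:u} and \eqref{eq:mu}, the sequence $\phi_1=\chi((D-k)/\delta)u$ is a packet of type $(1,0)$ and size $\bar\eta$. Furthermore,
\[
\|b-\phi_0-\bar\phi_0\|_\infty\le C\eps^2,\qquad \|u-\phi_1-\bar\phi_1\|\le C\|Bu\|\le C\eps^{3/2}\bar\eta .
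\]
Insert these approximations in $N=\beta(3bu^2+u^3)+\cO((|b|+|u|)^3u^2)$. The result is
\[
\Pi N=\sum_{m=\pm1,\pm3}\ \sum_{l=0,1}\phi_{m,l}+N',\qquad \|N'\|\le C\eps^{7/2}\bar\eta^2,
\]
where $\phi_{m,l}=\overline{\phi_{-m,l}}$ is a packet of type $(m,l)$ and size $\eps^2\bar\eta^2$. By \eqref{eq:norms}, $\|JN'\|_\eps\le C\eps^2\bar\eta^2$. The same bound holds for $J\phi_{\pm1,0}$, by the first-difference estimate in the definition of a packet.

For the other types put $\Omega_{m,l}=\Omega(mk+2\pi l)$ and
\[
h=\sum_{(m,l)\ne(\pm1,0)}\frac{\Omega_{m,l}}{m\Omega(k)-\Omega_{m,l}}\,\phi_{m,l}.
\]
The denominators are bounded below by \eqref{eq:nonres0}. Up to errors of $\ell^2$ norm $\cO(\eps^{7/2}\bar\eta^2)$, we have $J\phi_{m,l}=-i\Omega_{m,l}\phi_{m,l}$ and $\dot\phi_{m,l}=-im\Omega(k)\phi_{m,l}$. Hence $\dot h-Jh=\sum_{(m,l)\ne(\pm1,0)}J\phi_{m,l}$ up to an error of the same size, and \eqref{eq:norms} completes the proof.
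\end{proof}

\subsection{End of the proof}

Set $v=T^{-1}(u-h)$. By \eqref{eq:norms}, the operators $T^{\pm1}-1$ and $\partial_jT^{-1}$ have norm $\cO(\eps)$ with respect to $\|\cdot\|_\eps$. In particular $\|v-u\|_\eps\le C\eps\bar\eta$. By \eqref{eq:u} and \eqref{eq:nf}, $v$ solves \eqref{eq:v} with
\[
F=T^{-1}\big[J\Pi N-(\dot h-Jh)+JVh-R\big]+\sum_j\mu_j(\partial_jT^{-1})Tv+\cE v .
\]
Lemma~\ref{lem:h} and \eqref{eq:mu} give $\|F\|_\eps\le C\eps^2\bar\eta^2$. Consequently
\[
\Lambda\le C(\eta+\eps\bar\eta+\eps^2\bar\eta^2t),
\]
while \eqref{eq:constraints} gives $\Theta\le C(\eta+\eps\bar\eta+\bar\eta^2)$. Proposition~\ref{prop:linear} now yields, for $t\le\tau_0/(\eps^2\eta)$,
\[
\sup_{[0,t]}\|u\|_\eps\le C_1\big(1+K\eps+K^2\eta+K^2\tau_0\big)\eta,
\]
with $C_1$ independent of $K$. Choose $K=\max(1,2C_0,4C_1)$, and then $\eps_0,\eta_0,\tau_0$ so small that the bracket is at most $2$. The assumed bound $\|u\|_\eps\le K\eta$ then improves to $\|u\|_\eps\le K\eta/2$. By continuity it holds up to $t=\tau_0/(\eps^2\eta)$. Together with \eqref{eq:mu}, this proves \eqref{eq:main}. Estimate \eqref{eq:rigid} follows by integration, because $\|\partial_jb\|_\eps\le C$. \qed

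\section{Conclusions}

For even hardening potentials, weakly localized traveling DB are stable over very long times, and their effective dynamics describes all nearby solutions of finite energy. The energy varies only by an exponentially small amount along the family, and the velocity is the group velocity for every carrier wave number. The distance from the uniformly moving DB grows at most linearly in time, which is the rate at which neighboring DB dephase.

Several questions remain open. The exponentially long times are obtained for exponentially small perturbations. We do not know how far beyond $1/(\eps^2\eta)$ a perturbation of size $\eta$ stays close to the family, and the exponent $\sigma_0$ has not been optimized. Strongly localized DB are not covered. Neither are potentials with a cubic term, which are allowed in \cite{KS}: such a term couples the DB to long acoustic waves through the harmonic $m=0$, for which \eqref{eq:nonres} fails. Oscillatory instabilities of DB at rest have been observed numerically for these potentials \cite{SJCA}, so the result itself may be different in that case.

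\end{document}
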